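\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\setenumerate[1]{label=(\alph{*}), ref=(\alph{*})}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\ML}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The Daugavet equation in finite dimensional Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that spaces of multilinear forms of high degree on real
  Euclidean spaces nearly satisfy the Daugavet equation. Using them we
  construct, for every $\eps>0$ and every large $N$, an
  $N$-dimensional space on which $\|I+T\|\ge(1-\eps)(1+\|T\|)$ for all
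  operators $T$ of rank at most $N^{\alpha}$, where
  $\alpha=\alpha(\eps)>0$. We also get explicit $N$-dimensional spaces
  in which every projection onto a hyperplane has norm at least
  $2-C/\log\log\log N$. The constant $2$ is optimal, so this
  determines the limit in the hyperplane case of a problem posed by
  Bosznay and Garay in 1986.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Let $X$ be a Banach space with unit ball $B_X$, unit sphere $S_X$ and
identity operator $I$.
\begin{enumerate}
\item The space $X$ has the \emph{Daugavet property} if every rank one
  operator $T$ on $X$ satisfies the \emph{Daugavet equation}
  \[
    \|I+T\|=1+\|T\|.
  \]
\item The \emph{relative projection constant} of a closed subspace $Z$
  of $X$ is
  \[
    \lambda(Z,X)=\inf\{\|P\|: P \text{ is a projection of } X
    \text{ onto } Z\}.
  \]
\end{enumerate}
If $P$ is a projection onto a hyperplane, then $P-I$ has rank one and
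norm at least one. So in a space with the Daugavet property every
closed hyperplane has projection constant $2$, which is the largest
value possible. This cannot happen in finite dimensions: Bohnenblust
\cite{Bo38} proved that $\lambda(Z,X)\le 2-2/N$ for every hyperplane
$Z$ of a real $N$-dimensional space $X$. Bosznay and Garay
\cite[Problem~2]{BG} asked how large the smallest projection constant
of a subspace of dimension between $2$ and $N-1$ can be. The
hyperplane case of their problem, singled out by Kobos
\cite{Ko18,Ko23}, asks for the size of
\[
  \beta_N=\sup_{X}\,\inf_{Z}\,\lambda(Z,X),
\]
where $X$ runs through the real $N$-dimensional spaces and $Z$ through
the hyperplanes of $X$. The best lower bound so far is a recent
theorem of Kobos \cite{Ko26}: there is an absolute constant $c>1$ such
that $\beta_N\ge c$ for all $N\ge3$. We prove that
\[
  2-\frac{C}{\log\log\log N}\le\beta_N\le 2-\frac 2N
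\]
for large $N$, and thus that $\beta_N\to2$. This comes from our main
result, which says that an $N$-dimensional space can satisfy the
Daugavet equation, up to a factor $1-\eps$, for all operators whose
rank is at most a fixed power of $N$. The examples are classical
spaces of multilinear forms and finite $\ell_\infty$-sums of such
spaces.

The problem has the following history. Finite dimensional spaces
without non-trivial norm one projections go back to Bohnenblust
\cite{Bo41}, and by \cite{BG} they form an open dense subset of the
Banach--Mazur compactum in every dimension $N\ge3$. The first explicit
estimate, $\beta_N\ge1+\exp(-CN^2\log N)$ for $N\ge 4$, was obtained
in \cite{Ko18}, and spherical polytopes were treated in \cite{Ko23}.
In dimension three it is known that $1.01\le\beta_3\le4/3-0.0007$
\cite{Ep,Ko15}. Gluskin \cite{Gl} and Szarek \cite{Sz} constructed
random spaces in which all projections with rank and corank
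proportional to the dimension have very large norm. As pointed out in
\cite{Ko18}, those results do not reach hyperplanes. For the Daugavet
property we refer to \cite{KSSW} and \cite{We}.

Our approach comes from the work of Abrahamsen, H\'ajek and Troyanski
\cite{AHT} on almost square spaces. These are the spaces in which, for
any finitely many unit vectors $x_j$, there are unit vectors $h$ with
all the norms $\|x_j\pm h\|$ arbitrarily close to $1$. They show that
this property fails uniformly in each fixed dimension, but that the
defect may tend to zero as the dimension grows
\cite[Section~2]{AHT}. The pigeonhole principle gives them a direction
which the given vectors hardly use. A perturbation in this direction
is seen in full by a few norming functionals, while the others see it
only through an average, which makes the cost small. We use both of
these devices, the unused direction and the dilution of an error by
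averaging.

Squareness alone does not suffice for our purpose. If a space $E$ is
nearly square, then so is $E\oplus_\infty\R$, which has a
$1$-complemented hyperplane. We need a perturbation that overwrites
the value of one vector $f$ at a place where another vector $g$ nearly
attains its norm. For $d$-linear forms such places are easy to find.
Turning each of the $d$ arguments by an angle $\theta$ towards a
random direction costs $g$ about $d\theta^2$ on average. On the other
hand the form $\re\prod_j(a_j+\ii q_j)$, the multilinear version of
the extremal polynomial in Bernstein's inequality, records the much
larger phase $d\theta$. The difficulty is that a multilinear form
cannot be multiplied by a cut-off function. We construct $L$ operators,
each of which imitates such a multiplication except on one range of
distances. These ranges are disjoint, so the average of the operators
imitates a multiplication everywhere, with error of order $1/L$.

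In Section~\ref{sec:criterion} we give a sufficient condition for an
approximate Daugavet equation and check that it passes to
$\ell_\infty$-sums.

Section~\ref{sec:multilinear} contains the construction. There we
verify the condition for spaces of multilinear maps with values in an
arbitrary Banach space.

In Section~\ref{sec:projections} we pass to all large dimensions and
deduce the results on projections.

\section{An approximate Daugavet equation}
\label{sec:criterion}
Banach spaces are non-zero and over $\K=\R$ or $\K=\C$. By a random
vector we mean a vector valued function on a finite probability space,
and $\E$ denotes expectation. The following condition is a
quantitative variant of the descriptions of the Daugavet property by
slices and by convex hulls in \cite{KSSW}, \cite{We} and \cite{BKSW}.

Let $\eps,\eta>0$. We say that $X$ has \emph{property $D(\eps,\eta)$}
if for all $f\in B_X$ and $g\in S_X$ there is a random vector $F$ in
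$X$ such that
\begin{enumerate}[label=(D\arabic*), ref=(D\arabic*)]
\item\label{D1} $\|F\|\le1+\eps$ at every point of the probability space,
\item\label{D2} $\E\|F+rg\|\ge(1-\eps)(1+r)$ for every $r\ge0$,
\item\label{D3} $\E|x^*(F-f)|\le\eta\|x^*\|$ for every $x^*\in X^*$.
\end{enumerate}

\begin{prop}
  \label{prop:criterion}
  Let $X$ have property $D(\eps,\eta)$. Then every operator $T$ on $X$
  of rank at most $k$ satisfies
  \[
    \|I+T\|\ge(1-2\eps-k\eta)(1+\|T\|).
  \]
\end{prop}

\begin{proof}
  We may assume that $T\ne0$ and $2\eps+k\eta<1$. Using an Auerbach
  basis of the range of $T$, write $Tx=\sum_j x_j^*(x)x_j$ with at most
  $k$ terms, where $\|x_j\|=1$ and $\|x_j^*\|\le\|T\|$. Take $f\in B_X$
  with $r=\|Tf\|>0$, put $g=Tf/r$, and let $F$ be the corresponding
  random vector. By \ref{D3} we have $\E\|T(F-f)\|\le k\eta\|T\|$.
  Together with \ref{D1} and \ref{D2} this gives
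  \begin{align*}
    (1+\eps)\|I+T\|
    &\ge\E\|F+TF\|\\
    &\ge\E\|F+rg\|-\E\|T(F-f)\|\\
    &\ge(1-\eps)(1+r)-k\eta\|T\|.
  \end{align*}
  Taking the supremum over $f$ we get
  $(1+\eps)\|I+T\|\ge(1-\eps-k\eta)(1+\|T\|)$. It remains to use that
  $(1+\eps)^{-1}\ge1-\eps$.
\end{proof}

As in the proof of \cite[Theorem~3.4]{AHT}, in an $\ell_\infty$-sum it
is enough to change one coordinate.

\begin{lem}
  \label{lem:sums}
  If $X_1,\ldots,X_m$ have property $D(\eps,\eta)$, then so does
  $X_1\oplus_\infty\cdots\oplus_\infty X_m$.
\end{lem}

\begin{proof}
  Let $f=(f_j)$ lie in the unit ball and $g=(g_j)$ in the unit sphere
  of the sum. Choose $j$ with $\|g_j\|=1$ and let $F_j$ be the random
  vector in $X_j$ that belongs to $f_j$ and $g_j$. Let $F$ be $f$ with
  its $j$th coordinate replaced by $F_j$. Then \ref{D1} is clear, and
  \ref{D2} holds because $\|F+rg\|\ge\|F_j+rg_j\|$. Since $F-f$ takes
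  its values in the $j$th summand, \ref{D3} follows by restricting
  $x^*$ to that summand.
\end{proof}

\section{Multilinear maps on Euclidean spaces}
\label{sec:multilinear}
Let $H=\ell_2^n$ be the real Euclidean space of dimension $n\ge2$, with
norm $|\cdot|$, and let $Y$ be a Banach space over $\K$. Denote by
$X=\ML(^dH;Y)$ the space of maps $f\colon H^d\to Y$ that are real
linear in each variable, with the norm
\[
  \|f\|=\max\{\|f(s)\|: s=(s_1,\ldots,s_d)\in S_H^d\}.
\]
This is a Banach space over $\K$ of dimension $n^d\dim Y$.

It will be convenient to insert complex vectors into $f$ (see
\cite{MST} for complexifications of multilinear maps). For $z$ in
$H_\C=H+\ii H$ put
\[
  \|z\|_\pi=\inf\Big\{\sum_k|c_k||x_k|: z=\sum_kc_kx_k,\ c_k\in\C,\
  x_k\in H\Big\},
\]
where the sums are finite. If $z=(z_1,\ldots,z_d)\in H_\C^d$ and
$z_j=\sum_kc_{j,k}x_{j,k}$, put
\begin{equation}
  \label{eq:bracket}
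  f[z]=\sum_{k_1,\ldots,k_d}\re(c_{1,k_1}\cdots c_{d,k_d})\,
  f(x_{1,k_1},\ldots,x_{d,k_d}).
\end{equation}
This is the value of the linearization of $f$ at the real part of
$z_1\otimes\cdots\otimes z_d$, so it does not depend on the
representations of the $z_j$. Only the real structure of $Y$ is
involved. The map $z\mapsto f[z]$ extends $f$ and is real linear in
each variable, and \eqref{eq:bracket} shows that
\begin{equation}
  \label{eq:product}
  \|f[z]\|\le\|f\|\prod_{j}\|z_j\|_\pi.
\end{equation}
By changing one variable at a time we see that if
$\|z_j\|_\pi\le b_j$ and $\|z_j'\|_\pi\le b_j$ for all $j$, then
\begin{equation}
  \label{eq:telescope}
  \|f[z]-f[z']\|\le\|f\|\sum_j\|z_j-z_j'\|_\pi\prod_{k\ne j}b_k.
\end{equation}

We begin with a single variable. The map in the next lemma moves $x$
a little towards a fixed vector $v$. It uses the room gained in this
way to turn the coordinate of $x$ along a second vector $u$ into a
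phase.

\begin{lem}
  \label{lem:one-variable}
  Let $v,u\in H$ be orthonormal, let $0<\delta\le1$ and let
  $0\le\sigma\le\sqrt{\delta/2}$. Write $x\in S_H$ as $x=av+qu+w$ with
  $w\perp v,u$, and put
  \[
    p=av+w,\qquad z=(a+\ii\sigma q)v+(1-\delta)w.
  \]
  Then
  \begin{enumerate}
  \item\label{one-a} $\|z\|_\pi\le\exp(-\delta|w|^2/2-q^2/4)$,
  \item\label{one-b} if $a\ge0$, then
    $\|z-e^{\ii\sigma q}p\|_\pi\le2\sigma q^2+2\sigma|q||w|+\delta|w|$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We have $z=\delta(a+\ii\sigma q/\delta)v+(1-\delta)p$. Since the
  square root is concave and $a^2+q^2+|w|^2=1$,
  \begin{align*}
    \|z\|_\pi
    &\le\delta\big(a^2+\sigma^2q^2/\delta^2\big)^{1/2}
      +(1-\delta)\big(a^2+|w|^2\big)^{1/2}\\
    &\le\big(a^2+\sigma^2q^2/\delta+(1-\delta)|w|^2\big)^{1/2}\\
    &\le\big(1-q^2/2-\delta|w|^2\big)^{1/2}.
  \end{align*}
  This gives \ref{one-a}. For \ref{one-b} write
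  \[
    z-e^{\ii\sigma q}p
    =\big(a(1+\ii\sigma q-e^{\ii\sigma q})+\ii\sigma q(1-a)\big)v
    +(1-e^{\ii\sigma q}-\delta)w.
  \]
  As $a\ge0$, we have $0\le1-a\le1-a^2\le|q|+|w|$. Hence the
  coefficient of $v$ has modulus at most
  \[
    \sigma^2q^2/2+\sigma|q|(|q|+|w|)\le2\sigma q^2+\sigma|q||w|.
  \]
  The coefficient of $w$ has modulus at most $\sigma|q|+\delta$, and
  \ref{one-b} follows.
\end{proof}

Fix integers $L\ge4$ and $d\ge L^{2^{L-1}}$. For $l=1,\ldots,L$ put
\[
  m_l=L^{2^{l-1}},\qquad \delta_l=\frac{m_l}{d},\qquad
  \tau=\sqrt{\frac{L}{2d}}.
\]
Then $m_{l+1}=m_l^2\ge4m_l$ for $l<L$, and for every $l$
\begin{equation}
  \label{eq:parameters}
  0<\delta_l\le1,\qquad \tau\le\sqrt{\delta_l/2},\qquad
  \tau\le\frac1L,\qquad 2\tau\sqrt d\le m_l.
\end{equation}

Suppose that we are given $v,u\in S_H^d$ with $u_j\perp v_j$ for all
$j$. For $s\in H^d$ write
\[
  s_j=a_jv_j+q_ju_j+w_j,\qquad w_j\perp v_j,u_j,
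\]
and put
\[
  p=p(s)=(a_jv_j+w_j)_{j=1}^d,\qquad
  \rho=\rho(s)=\Big(\frac1d\sum_j|w_j|^2\Big)^{1/2}.
\]
For $\sigma\in\{0,\tau\}$ let
\[
  z^{l,\sigma}(s)
  =\big((a_j+\ii\sigma q_j)v_j+(1-\delta_l)w_j\big)_{j=1}^d\in H_\C^d.
\]
Finally, for $h\in X$ define
\[
  R_lh(s)=\frac12\big(h[z^{l,0}(s)]-h[z^{l,\tau}(s)]\big),\qquad
  Rh=\frac1L\sum_{l=1}^LR_lh.
\]
The $j$th component of $z^{l,\sigma}(s)$ is a real linear function of
$s_j$, so $R_lh$ and $Rh$ belong to $X$. We show that $R_l$ acts as a
multiplication when $\rho$ is much smaller than $m_l^{-1}$, and that
it is negligible when $\rho$ is much larger than $m_l^{-1/2}$.

\begin{lem}
  \label{lem:one-scale}
  Let $h\in X$, $s\in S_H^d$ and $1\le l\le L$. Put
  $\chi(s)=\frac12\big(1-\cos(\tau\sum_jq_j)\big)$. Then
  \begin{enumerate}
  \item\label{scale-a} $\|R_lh(s)\|\le\frac12\tau\|h\|\sum_j|q_j|$,
  \item\label{scale-b} $\|R_lh(s)\|\le\|h\|\exp(-m_l\rho^2/2)$,
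  \item\label{scale-c} if $a_j\ge0$ for all $j$, then
    \[
      \|R_lh(s)-\chi(s)h(p)\|\le\|h\|(4\tau+3m_l\rho).
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
  By \eqref{eq:parameters}, Lemma~\ref{lem:one-variable} applies in
  each variable with $\delta=\delta_l$ and $\sigma\in\{0,\tau\}$. In
  particular all components of $z^{l,\sigma}(s)$ have norm at most $1$.
  The $j$th components of $z^{l,\tau}(s)$ and $z^{l,0}(s)$ differ by
  $\ii\tau q_jv_j$, so \ref{scale-a} follows from
  \eqref{eq:telescope}. Statement \ref{scale-b} follows from
  \eqref{eq:product} and Lemma~\ref{lem:one-variable}\ref{one-a},
  because $\delta_l\sum_j|w_j|^2=m_l\rho^2$.

  To prove \ref{scale-c}, fix $\sigma\in\{0,\tau\}$ and compare
  $z^{l,\sigma}(s)$ with $z'=(e^{\ii\sigma q_j}p_j)_{j=1}^d$. By
  \eqref{eq:bracket},
  \[
    h[z']=\cos\Big(\sigma\sum_jq_j\Big)h(p).
  \]
  Since $|p_j|=(1-q_j^2)^{1/2}$, the $j$th components of both
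  $z^{l,\sigma}(s)$ and $z'$ have norm at most $b_j=e^{-q_j^2/4}$. Put
  $Q=(\sum_jq_j^2)^{1/2}$. Then $\prod_{k\ne j}b_k\le e^{1/4}e^{-Q^2/4}$
  for every $j$. Now \eqref{eq:telescope},
  Lemma~\ref{lem:one-variable}\ref{one-b} and the Cauchy--Schwarz
  inequality give
  \begin{align*}
    \|h[z^{l,\sigma}(s)]-h[z']\|
    &\le\|h\|e^{1/4}e^{-Q^2/4}
      \sum_j\big(2\tau q_j^2+2\tau|q_j||w_j|+\delta_l|w_j|\big)\\
    &\le\|h\|e^{1/4}e^{-Q^2/4}
      \big(2\tau Q^2+2\tau\sqrt d\,Q\rho+m_l\rho\big).
  \end{align*}
  We have $Q^2e^{-Q^2/4}\le4/e$, $Qe^{-Q^2/4}\le1$ and
  $2\tau\sqrt d\le m_l$. So the last expression is at most
  \[
    \|h\|e^{1/4}(8\tau/e+2m_l\rho)\le\|h\|(4\tau+3m_l\rho).
  \]
  Taking half the difference of the cases $\sigma=0$ and $\sigma=\tau$
  we obtain \ref{scale-c}.
\end{proof}

Lemma~\ref{lem:one-scale} gives no useful information when
$m_l^{-1}<\rho\le m_l^{-1/2}$. For a given $s$ this happens for at most
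one $l$, and the average dilutes the resulting error.

\begin{lem}
  \label{lem:average}
  Let $s\in S_H^d$ satisfy $a_j\ge0$ for all $j$. Then there is
  $t(s)\in[0,1]$ such that
  \[
    \|Rh(s)-t(s)h(p)\|\le\frac{10}{L}\|h\|\qquad\text{for all }h\in X.
  \]
  If $\rho(s)=0$, we can take $t(s)=\chi(s)$.
\end{lem}

\begin{proof}
  Let $J=\{l:m_l\rho\le1\}$, which is a possibly empty initial segment
  of $\{1,\ldots,L\}$. Put $t(s)=|J|\chi(s)/L$. Since
  $m_{l+1}\ge4m_l$,
  \[
    \sum_{l\in J}m_l\rho\le\frac43.
  \]
  Suppose that $|J|<L$ and put $l_0=|J|+1$. If $l=l_0+1+k\le L$ with
  $k\ge0$, then $m_l\rho^2\ge4^k(m_{l_0}\rho)^2>4^k$. Hence
  \[
    \sum_{l\notin J}\exp(-m_l\rho^2/2)
    \le1+\sum_{k=0}^\infty\exp(-4^k/2)<2.
  \]
  If $|J|=L$, the sum on the left is empty. We use
  Lemma~\ref{lem:one-scale}\ref{scale-c} for $l\in J$ and
  Lemma~\ref{lem:one-scale}\ref{scale-b} for $l\notin J$, and get
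  \[
    \|Rh(s)-t(s)h(p)\|\le\frac{\|h\|}{L}\big(4\tau|J|+4+2\big)
    \le\frac{10}{L}\|h\|,
  \]
  because $\tau|J|\le\tau L\le1$. If $\rho=0$, then $|J|=L$ and so
  $t(s)=\chi(s)$.
\end{proof}

We are ready for the main result.

\begin{thm}
  \label{thm:main}
  Let $L\ge4$, $d\ge L^{2^{L-1}}$ and $n\ge2$ be integers, and let $Y$
  be a real or complex Banach space. Then $X=\ML(^d\ell_2^n;Y)$ has
  property $D(30/L,\,2d/\sqrt{n-1})$. Consequently every operator $T$
  on $X$ of rank at most $k$ satisfies
  \[
    \|I+T\|\ge\Big(1-\frac{60}{L}-\frac{2kd}{\sqrt{n-1}}\Big)(1+\|T\|).
  \]
\end{thm}

\begin{proof}
  Let $f\in B_X$ and $g\in S_X$. Choose $v\in S_H^d$ such that $y=g(v)$
  has norm one, and put
  \[
    g_0(s)=\Big(\prod_j\langle s_j,v_j\rangle\Big)y,\qquad h=g_0-f.
  \]
  Then $\|g_0\|=1$ and $\|h\|\le2$. For each $j$ fix an orthonormal
  basis of $v_j^\perp$, and let $u_j$ be uniformly distributed on the
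  $2(n-1)$ vectors consisting of this basis and its negative. Let
  $u_1,\ldots,u_d$ be independent. With $p$ and $R$ defined by $v$ and
  $u=(u_1,\ldots,u_d)$, put
  \[
    F_u(s)=f(p(s))+Rh(s).
  \]
  Then $u\mapsto F_u$ is a random vector in $X$, and we check the three
  conditions.

  \ref{D1}: Let $s\in S_H^d$. Replacing some $s_j$ by $-s_j$ does not
  change $\|F_u(s)\|$, so we may assume that all $a_j\ge0$. By
  Lemma~\ref{lem:average},
  \begin{equation}
    \label{eq:convex}
    \big\|F_u(s)-(1-t(s))f(p)-t(s)g_0(p)\big\|\le\frac{20}{L}.
  \end{equation}
  Both $f(p)$ and $g_0(p)$ lie in $B_Y$, and $0\le t(s)\le1$. Thus
  $\|F_u\|\le1+20/L$.

  \ref{D2}: Since $\pi^2/(d\tau)^2=2\pi^2/(dL)<1$, there is
  $\theta\in(0,\pi/2)$ with $d\tau\sin\theta=\pi$. By Bernoulli's
  inequality,
  \[
    \cos^d\theta=\Big(1-\frac{2\pi^2}{dL}\Big)^{d/2}
    \ge1-\frac{\pi^2}{L}\ge1-\frac{10}{L}.
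  \]
  Consider the point
  \[
    s^u=\big((\cos\theta)v_j+(\sin\theta)u_j\big)_{j=1}^d\in S_H^d.
  \]
  At this point all $a_j>0$, $\rho=0$ and $\tau\sum_jq_j=\pi$. Hence
  $t(s^u)=\chi(s^u)=1$, and \eqref{eq:convex} becomes
  \[
    \|F_u(s^u)-(\cos^d\theta)y\|\le\frac{20}{L}.
  \]
  The $u_j$ are independent with mean zero and $g$ is multilinear, so
  \[
    \E\,g(s^u)=(\cos^d\theta)y.
  \]
  Take $y^*\in S_{Y^*}$ with $y^*(y)=1$. For $r\ge0$ we get
  \begin{align*}
    \E\|F_u+rg\|
    &\ge\E\re y^*\big(F_u(s^u)+rg(s^u)\big)\\
    &\ge(1+r)\cos^d\theta-\frac{20}{L}
      \ge\Big(1-\frac{30}{L}\Big)(1+r).
  \end{align*}

  \ref{D3}: Fix $s\in S_H^d$. By \eqref{eq:telescope} and
  Lemma~\ref{lem:one-scale}\ref{scale-a},
  \[
    \|F_u(s)-f(s)\|\le\|f(p)-f(s)\|+\|Rh(s)\|
    \le2\sum_j|\langle s_j,u_j\rangle|.
  \]
  Bessel's inequality gives $\E\langle s_j,u_j\rangle^2\le1/(n-1)$.
  Therefore
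  \[
    \E\|F_u(s)-f(s)\|\le\frac{2d}{\sqrt{n-1}}.
  \]
  Given $x^*\in X^*$, choose scalars $\omega_u$ of modulus one with
  $|x^*(F_u-f)|=\omega_ux^*(F_u-f)$. Then
  \begin{align*}
    \E|x^*(F_u-f)|
    &=x^*\big(\E\,\omega_u(F_u-f)\big)\\
    &\le\|x^*\|\max_{s\in S_H^d}\E\|F_u(s)-f(s)\|
      \le\frac{2d}{\sqrt{n-1}}\|x^*\|.
  \end{align*}

  The last statement of the theorem now follows from
  Proposition~\ref{prop:criterion}.
\end{proof}

\begin{rem}
  For $Y=\R$ the space $X$ is the $d$-fold injective tensor power of
  $\ell_2^n$. Taking adjoints preserves ranks and norms, so the
  inequality in Theorem~\ref{thm:main} also holds on the $d$-fold
  projective tensor power of $\ell_2^n$.
\end{rem}

\section{Projections onto subspaces of small codimension}
\label{sec:projections}
Theorem~\ref{thm:main} gives examples in the dimensions $n^d$. The
remaining dimensions are reached by taking sums.

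\begin{thm}
  \label{thm:all-dimensions}
  The following hold for both real and complex scalars.
  \begin{enumerate}
  \item\label{all-a} For every $\eps>0$ there are $\alpha>0$ and $N_0$
    such that for each $N\ge N_0$ there is an $N$-dimensional Banach
    space on which
    \begin{equation}
      \label{eq:daugavet}
      \|I+T\|\ge(1-\eps)(1+\|T\|)
    \end{equation}
    for all operators $T$ of rank at most $N^\alpha$.
  \item\label{all-b} For every sufficiently large $N$ there is an
    $N$-dimensional Banach space on which \eqref{eq:daugavet} holds
    with $\eps=61/\log\log\log N$ for all operators $T$ of rank at most
    $\exp\sqrt{\log N}$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $L\ge4$ and $d=L^{2^{L-1}}$, and assume that
  \begin{equation}
    \label{eq:large}
    N^{1/(8d)}\ge3dL.
  \end{equation}
  Put $n=\lfloor N^{1/(2d)}\rfloor-1$. Since $N^{1/(2d)}\ge6$, we have
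  $n-1\ge\frac12N^{1/(2d)}$. The integers $n^d$ and $(n+1)^d$ are
  coprime and their product is at most $N$. Hence
  \[
    N=an^d+b(n+1)^d
  \]
  for some integers $a,b\ge0$. Let $X$ be the $\ell_\infty$-sum of $a$
  copies of $\ML(^d\ell_2^n;\K)$ and $b$ copies of
  $\ML(^d\ell_2^{n+1};\K)$. Then $\dim X=N$. By Theorem~\ref{thm:main}
  and Lemma~\ref{lem:sums}, $X$ has property $D(30/L,\eta)$ with
  \[
    \eta=\frac{2d}{\sqrt{n-1}}\le3dN^{-1/(4d)}.
  \]
  If $k\le N^{1/(8d)}$, then $k\eta\le1/L$ by \eqref{eq:large}. So
  Proposition~\ref{prop:criterion} shows that
  \begin{equation}
    \label{eq:61}
    \|I+T\|\ge\Big(1-\frac{61}{L}\Big)(1+\|T\|)
  \end{equation}
  whenever $T$ has rank at most $N^{1/(8d)}$.

  For \ref{all-a} fix $L\ge\max\{4,61/\eps\}$ and take $\alpha=1/(8d)$
  and $N_0=(3dL)^{8d}$.

  For \ref{all-b} let $L$ be the largest integer for which
  $d=L^{2^{L-1}}$ satisfies $8d\le\sqrt{\log N}$. Then $L\to\infty$ as
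  $N\to\infty$, and
  \[
    N^{1/(8d)}\ge\exp\sqrt{\log N}\ge\log N\ge64d^2\ge3dL.
  \]
  Thus \eqref{eq:large} holds, and \eqref{eq:61} applies to all
  operators of rank at most $\exp\sqrt{\log N}$. By maximality
  $\sqrt{\log N}<8(L+1)^{2^L}$, so for large $N$
  \[
    \log\log N<2\log8+2^{L+1}\log(L+1)\le e^L.
  \]
  Hence $L>\log\log\log N$, which proves \ref{all-b}.
\end{proof}

If $P$ is a projection onto a subspace of codimension $k\ge1$, then
$T=P-I$ has rank $k$ and $\|T\|\ge1$. So \eqref{eq:daugavet} gives
$\|P\|\ge2(1-\eps)$. This yields the following two corollaries. The
upper bound in the first is Bohnenblust's theorem \cite{Bo38}.

\begin{cor}
  \label{cor:hyperplanes}
  For all sufficiently large $N$,
  \[
    2-\frac{122}{\log\log\log N}\le\beta_N\le2-\frac2N.
  \]
  In particular $\lim_N\beta_N=2$.
\end{cor}

\begin{cor}
  \label{cor:codimension}
  For every $\eps>0$ there is $\alpha>0$ with the following property.
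  For every sufficiently large $N$ there is an $N$-dimensional space
  $X$, over either scalar field, such that $\lambda(Z,X)\ge2-\eps$ for
  all subspaces $Z$ of codimension between $1$ and $N^\alpha$.
\end{cor}

Since $Y$ is arbitrary in Theorem~\ref{thm:main}, the examples can be
made to contain any prescribed space.

\begin{cor}
  \label{cor:embedding}
  Let $Y$ be a Banach space, $\eps>0$ and $k\in\mathbb N$. Then $Y$ is
  isometric to a $1$-complemented subspace of a space $X$, isomorphic
  to a finite power of $Y$, on which \eqref{eq:daugavet} holds for all
  operators of rank at most $k$.
\end{cor}

\begin{proof}
  Take $X=\ML(^d\ell_2^n;Y)$, where first $L$ and $d$, and then $n$, are
  chosen so that $60/L+2kd/\sqrt{n-1}\le\eps$ in
  Theorem~\ref{thm:main}. This space is isomorphic to $Y^{n^d}$. Fix
  $v\in S_H^d$. The operator which sends $y$ to the map
  $s\mapsto(\prod_j\langle s_j,v_j\rangle)y$ is an isometry of $Y$ into
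  $X$, and evaluation at $v$ is a left inverse of norm one.
\end{proof}

\begin{rem}
  Some restriction on the codimension is necessary in our examples.
  Composing the first variable with the orthogonal projection onto a
  hyperplane of $\ell_2^n$ defines a norm one projection on
  $\ML(^d\ell_2^n;\R)$ whose range has codimension $n^{d-1}$. So these
  spaces give no lower bound for the version of the Bosznay--Garay
  problem in which subspaces of all dimensions between $2$ and $N-1$
  are allowed. We have not determined the true order of $2-\beta_N$,
  nor whether $\alpha$ in Theorem~\ref{thm:all-dimensions} can be
  chosen independently of $\eps$.
\end{rem}

\end{document}
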